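\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{The critical dimension in the Cheeger-Gromoll theorem with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed Riemannian manifold which is $CD(0,1)$ with respect to an arbitrary vector field has virtually abelian fundamental group, and we describe its universal cover. No gradient or completeness assumption is made on the field. The parameter $1$ cannot be increased: for $1<N<n$, every conformal class on every closed $n$-manifold contains a metric which is $CD(K,N)$ with $K>0$, so no splitting theorem holds in this range. For $0<N\leq 1$ the same existence result holds on closed manifolds without $1$-handles. This gives $4$-manifolds which are $CD(K,1)$ but have no metric of non-negative Ricci curvature. These results answer three questions of Wylie. The main step in the rigidity theorem is a construction of Lipschitz harmonic functions for non-reversible diffusions.
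\end{abstract}

\maketitle

\section{Introduction}

A complete manifold of non-negative Ricci curvature splits off a Euclidean factor along each of its lines. Cheeger and Gromoll \cite{CG} applied this to the universal cover of a closed manifold and concluded that the fundamental group is virtually abelian. In this paper we find the exact range of curvature dimension inequalities for which their conclusion survives when the Laplacian is given a drift. All manifolds are connected, and $n\geq 2$.

\begin{definition}
Let $X$ be a smooth vector field on a Riemannian manifold $(M^n,g)$. For $N\in(-\infty,\infty]$, $N\neq n$, put
\[ \Ric_X^N=\Ric+\frac12 L_Xg-\frac{X^\flat\otimes X^\flat}{N-n}. \]
The triple $(M,g,X)$ is $CD(K,N)$ if $\Ric_X^N\geq Kg$. When $X=\nabla f$ we write $\Ric_f^N$. A function $h$ is \emph{$X$-harmonic} if $\Delta_Xh:=\Delta h-g(X,\nabla h)=0$.
\end{definition}

The condition $CD(0,N)$ becomes weaker as $N$ increases from $n$ to $\infty$, and weaker still as $N$ increases from $-\infty$ to $n$. Lichnerowicz \cite{Lic} proved the splitting theorem for $N=\infty$ and bounded $f$; see also Fang-Li-Zhang \cite{FLZ}. For $n<N<\infty$, Khuri-Woolgar-Wylie \cite{KWW} proved it for arbitrary $X$. The systematic study of $N<n$ began with Ohta \cite{Ohta} and Kolesnikov-Milman \cite{KM}. Wylie \cite{Wylie} reached $N=1$. He showed that a line forces a warped product splitting if $f$ is bounded above, and he deduced the Cheeger-Gromoll conclusion for closed $CD(0,1)$ manifolds with gradient drift. His paper leaves three questions.
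\begin{enumerate}
\item[(a)] Do the results on closed manifolds hold for non-gradient fields?
\item[(b)] Is there a warped product splitting theorem when $1<N<n$?
\item[(c)] Does a $CD(0,N)$ manifold carry a metric with $\Ric\geq0$?
\end{enumerate}

The difficulty in (a) is that Wylie's splitting theorem for vector fields requires a completeness condition on $X$, which can fail on the universal cover. The splitting can fail as well: the product $S^1\times S^{n-1}$, $n\geq 3$, with $X$ a unit field along the circle, has $\Ric_X^1>0$, and so does every nearby metric. Our main result shows that, in the presence of a Euclidean factor, such a two-ended piece is the only new phenomenon. Recall that a \emph{twisted product over $\R$} is a metric $dr^2+e^{2\phi}g_L$ on $\R\times L$, where $\phi$ is any function on $\R\times L$.

\begin{theorem}\label{Thm:Structure}
Let $(M^n,g,X)$ be closed and $CD(0,1)$. Then $\pi_1(M)$ is virtually abelian, and one of the following holds.
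\begin{enumerate}
\item The universal cover is isometric to $\R^k\times L$, $k\geq0$, the lift of $X$ is a vector field on $L$, and $L$ is compact or has exactly two ends. The rank of $\pi_1(M)$ is $k$ or $k+1$, respectively.
\item The universal cover is a twisted product over $\R$, and $\pi_1(M)$ has rank one or two.
\end{enumerate}
If $(M,g,X)$ is $CD(0,N)$ for some $N<1$, then (1) holds.
\end{theorem}

We obtain the following answer to (a).

\begin{theorem}\label{Thm:Group}
Let $(M^n,g,X)$ be closed and $CD(0,1)$.
\begin{enumerate}
\item $\pi_1(M)$ is isomorphic to the fundamental group of a closed manifold of non-negative sectional curvature.
\item $b_1(M)\leq n$. If equality holds and $n\geq3$, then $(M,g)$ is a flat torus.
\item If $\Ric_X^1>0$ at one point, then $\pi_1(M)$ is finite or maps onto $\Z$ with finite kernel.
\end{enumerate}
\end{theorem}

All of the groups in (3) occur, and the rigidity in (2) fails for $n=2$; see Section 2.

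\begin{remark}
By Wylie-Yeroshkin \cite{WY}, $\Ric_X^1$ is the symmetrized Ricci tensor of the connection
\[ \nabla_UV-\tfrac1{n-1}\big(g(X,U)V+g(X,V)U\big). \]
Every torsion free connection with the same unparametrized geodesics as $g$ has this form. So a closed manifold has virtually abelian fundamental group as soon as it carries a connection of non-negative Ricci curvature which is projectively equivalent to a Levi-Civita connection. The connection need not be complete or preserve a volume form.
\end{remark}

Beyond $N=1$ nothing survives, even for gradient fields.

\begin{theorem}\label{Thm:Conformal}
Let $M^n$ be closed and let $N<n$. Suppose that $M$ has a Morse function with no critical point of index $j$ for $1\leq j\leq 2-N$. Then every conformal class on $M$ contains a metric for which $\Ric_f^N>0$ for some smooth function $f$.
\end{theorem}

The hypothesis is empty when $N>1$. This answers (b) in the negative.

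\begin{corollary}\label{Cor:Above}
Let $1<N<n$. Every closed $n$-manifold admits a metric and a function which are $CD(K,N)$ with $K>0$. There are complete $CD(K,N)$ manifolds, with $K>0$ and $f$ bounded, which have infinitely many ends. They contain lines and are not homeomorphic to any product $\R\times L$.
\end{corollary}

For $0<N\leq1$ the hypothesis only excludes $1$-handles.

\begin{corollary}\label{Cor:Below}
Let $0<N\leq1$. Every closed simply connected manifold of dimension at least five, and every closed $4$-manifold without $1$-handles, admits a metric and a function with $\Ric_f^N>0$. This applies to $K3\,\#\,K3$, which has no metric of non-negative Ricci curvature.
\end{corollary}

Thus (c) has a negative answer for $CD(0,1)$ already in dimension four. For $N=\infty$ this is a question of Wei-Wylie \cite{WW}. Building on surgery results of Reiser-Tripaldi \cite{RT}, Li \cite{Li} answered it using exotic spheres of dimensions $8k+1$ and $8k+2$, $k\geq1$. We do not know whether Corollary \ref{Cor:Below} extends to all simply connected $4$-manifolds.

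Our proof of Theorem \ref{Thm:Structure} uses harmonic functions in place of lines. At $N=1$ there is no Bochner inequality valid for all functions. However, a refined Kato inequality, close to Wylie's formula for distance functions, gives a maximum principle for the gradient of an $X$-harmonic function. The problem is then to find such functions with bounded gradient. For symmetric operators they exist on every infinite regular cover, by the methods of Mok and Korevaar-Schoen which underlie Kleiner's proof of Gromov's polynomial growth theorem; see \cite{Kleiner, ST}. With drift they need not exist, as a constant field on $\R$ shows. We prove in Section 4 that having two ends is the only obstruction. That result makes no curvature assumption.

\section{Conformal metrics and examples}

We first prove Theorem \ref{Thm:Conformal}. Morse functions have been used as conformal factors for other curvature conditions by Yuan \cite{Yuan}, and the restriction on the index resembles the one for mean convexity in Lawson-Michelsohn \cite{LM}. For spectral Ricci bounds, flexibility beyond the range of the splitting theorem was found by Antonelli-Xu \cite{AX}.

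\begin{proof}[Proof of Theorem \ref{Thm:Conformal}]
Fix a metric $g$ and put $m=n-N>0$. For functions $\Phi:M\to\R$ and $\Psi:\R\to\R$ and a constant $\lambda>0$, set
\[ \tilde g=e^{2\lambda\Phi}g,\qquad f=\lambda\Psi(\Phi),\qquad a=\Psi'(\Phi),\qquad c=a-(n-2). \]
The conformal change formulas for the Ricci tensor and the Hessian show that the tensor $\Ric_f^N$ of $\tilde g$ equals $\Ric_g+\lambda A+\lambda^2B$, where
\begin{align*}
A&=c\,\Hess\Phi-(\Delta\Phi)g+\Psi''(\Phi)\,d\Phi^2,\\
B&=c\,\big(|\nabla\Phi|^2g-d\Phi^2\big)+\Big(\frac{a^2}{m}-a\Big)d\Phi^2 .
\end{align*}
All terms on the right are computed with $g$.

Let $\ell$ be the least integer greater than $\max\{0,2-N\}$. Since
\[ \max\{m,n-2\}-(n-2)=\max\{2-N,0\}, \]
we can choose $a_0>\max\{m,n-2\}$ with $c_0:=a_0-(n-2)<\ell$. Also choose $a_1>\max\{a_0,2n-2\}$.

Let $\Phi$ be the given Morse function. We may assume that it has a single local minimum, since cancelling points of index $0$ against points of index $1$ creates no new critical points. Every other critical point has index $j\geq\ell$. Compose $\Phi$ with a diffeomorphism that fixes the critical points and has suitable derivatives there. In this way we arrange that $\Hess\Phi=g$ at the minimum, and that at a point of index $j\geq\ell$ the eigenvalues of $\Hess\Phi$ are $-1$, with multiplicity $j$, and $\eta$, with multiplicity $n-j$. Here $0<\eta<(\ell-c_0)/n$.

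Choose $\Psi$ with $a_0\leq\Psi'\leq a_1$, so that $\Psi'=a_1$ at the minimum value and $\Psi'=a_0$ at all other critical values. Then $B\geq\delta|\nabla\Phi|^2g$ for some $\delta>0$. At the minimum, $A=(a_1-2n+2)g>0$. At a point of index $j\geq\ell$,
\[ A\geq\big(-c_0+j-(n-j)\eta\big)g>0 . \]
So $A$ is uniformly positive near the critical points, and $B$ is uniformly positive elsewhere. Hence $\Ric_g+\lambda A+\lambda^2B>0$ for large $\lambda$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{Cor:Above} and \ref{Cor:Below}]
For Corollary \ref{Cor:Above}, apply the theorem to a closed manifold whose fundamental group maps onto the free group of rank two, and pass to the corresponding cover.

For Corollary \ref{Cor:Below}, a closed simply connected manifold of dimension at least five has a handle decomposition without $1$-handles \cite{Wall}. So does $K3$ \cite{HKK}, and this property passes to connected sums. The manifold $K3\,\#\,K3$ is spin with $|\hat A|=4$. In a metric of non-negative scalar curvature all harmonic spinors are parallel, which in dimension four forces $|\hat A|\leq2$.
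\end{proof}

The next examples show that Theorems \ref{Thm:Structure} and \ref{Thm:Group} are sharp.

\begin{example}
A group which maps onto $\Z$ with finite kernel $F$ is a semidirect product $F\rtimes\Z$. It has a finite quotient into which $F$ injects. Embed that quotient in some $SU(m)$, $m\geq2$. Then $F\rtimes\Z$ acts freely on $\R\times SU(m)$ by translations and left multiplications. The product with a bi-invariant metric and the field $X=\partial_t$ descend to a closed manifold with $\Ric_X^N>0$ for all $N<n$. Finite groups are realized by $SU(m)/F$.
\end{example}

\begin{example}
Let $n=2$ or $n\geq4$. On $\R^2$, or on $\R^2\times S^{n-2}$ respectively, let
\[ g=dr^2+u(r)^2g_L,\qquad f=(n-1)\log u+y, \]
where $g_L=dy^2$ or $g_L=dy^2+g_{S^{n-2}}$. By \cite[Section 2]{Wylie}, $\Ric_f^1(\partial_r,\cdot)=0$, and on the level sets of $r$
\[ \Ric_f^1=\Ric_{g_L}+\frac{dy^2}{n-1}-u^2(\log u)''g_L . \]
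This is positive when $u$ is $C^2$-close to $1$. If $u$ is also periodic, then $g$ and $X=\nabla f$ descend to a closed quotient by $\Z^2$. So case (2) of Theorem \ref{Thm:Structure} occurs with rank two, and there are non-flat $2$-tori which are $CD(0,1)$.
\end{example}

\begin{example}
It is shown in \cite[Section 4]{Wylie} that a closed locally homogeneous metric which is $CD(0,1)$ for a gradient field has $\Ric\geq0$. This fails for vector fields. A bi-invariant metric on $U(2)$, with a nonzero central field $X$, has $\Ric_X^1>0$, and so do all nearby left invariant metrics. Choose one for which the normal $Y$ to $\mathfrak{su}(2)$ has $\mathrm{ad}_Y$ not skew. Then $\Ric(Y,Y)<0$ by \cite[Lemma 2.3]{Milnor}.
\end{example}

\section{Harmonic functions with bounded gradient}

We begin with the maximum principle. Its equality case is the rigidity lemma of \cite[Section 6]{Wylie}.

\begin{lemma}\label{Lem:Max}
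Let $(M,g,X)$ be complete and $CD(0,1)$, and let $h$ be a nonconstant $X$-harmonic function. If $|\nabla h|$ attains its supremum, then it is constant. Normalizing $|\nabla h|=1$, we then have
\begin{equation}\label{eq:rigid}
\Hess h=\frac{g(X,\nabla h)}{n-1}\,(g-dh^2),\qquad \Ric_X^1(\nabla h,\cdot)=0,
\end{equation}
and $g$ is a twisted product over $\R$ with $r=h$.
\end{lemma}

\begin{proof}
On the set where $w=|\nabla h|$ is positive, put $e=\nabla h/w$ and $a=g(X,e)/(n-1)$. Then $\Delta h=(n-1)aw$ and $\Hess h(e,e)=D_ew$. Let $S$ be the trace free part of the restriction of $\Hess h$ to $e^\perp$. Then
\begin{align*}
|\Hess h|^2&\geq|S|^2+\frac{\big((n-1)aw-D_ew\big)^2}{n-1}\\
&\geq|S|^2+\frac{g(X,\nabla h)^2}{n-1}-a\,D_e(w^2).
\end{align*}
Substituting in the Bochner formula $\frac12\Delta_Xw^2=|\Hess h|^2+\Ric_X^\infty(\nabla h,\nabla h)$ gives
\[ \tfrac12\Delta_Xw^2+a\,D_e(w^2)\geq|S|^2+\Ric_X^1(\nabla h,\nabla h)\geq0 . \]
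By the strong maximum principle, the set where $w$ is maximal is open, so $w$ is constant. Then $\Hess h(e,\cdot)=0$, $S=0$ and $\Ric_X^1(e,e)=0$. Since $\Ric_X^1\geq0$, this gives \eqref{eq:rigid}. The flow of $\nabla h$ identifies $M$ with $\R\times h^{-1}(0)$, and $g=dr^2+g_r$ with $\partial_rg_r=2ag_r$. So all $g_r$ are conformal to $g_0$.
\end{proof}

\begin{lemma}\label{Lem:Two}
Let $(M,g,X)$ be complete and $CD(0,1)$. Let $\mathcal V$ be a vector space of differentials of $X$-harmonic functions, each of constant length. If $\dim\mathcal V\geq2$, then every element of $\mathcal V$ is parallel and vanishes on $X$.
\end{lemma}

\begin{proof}
By polarization, elements of $\mathcal V$ have constant inner products. Given $dh_1\in\mathcal V$ of unit length, choose an orthogonal unit element $dh_2$, and put $e_i=\nabla h_i$. Since $\nabla_{e_2}e_2=0$, \eqref{eq:rigid} gives
\[ 0=D_{e_2}\,g(e_1,e_2)=\Hess h_1(e_2,e_2)=\frac{g(X,e_1)}{n-1}. \]
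Using \eqref{eq:rigid} again, $\Hess h_1=0$.
\end{proof}

We will use some standard facts about complete manifolds on which the isometries preserving $X$ act cocompactly. Interior elliptic estimates for $\Delta_X$ hold with uniform constants. For $\lambda>0$ and a bounded smooth function $F$, the equation $(\lambda-\Delta_X)u=F$ has a unique bounded solution, and $\inf F\leq\lambda u\leq\sup F$.

For the rest of this section, $\widehat M$ is a regular cover, with deck group $\widehat\Gamma$, of a closed $CD(0,1)$ manifold.

\begin{lemma}\label{Lem:Limit}
Let $h$ be a nonconstant Lipschitz $X$-harmonic function on $\widehat M$. There are $\gamma_i\in\widehat\Gamma$ and $c_i\in\R$ such that $h\circ\gamma_i-c_i$ converges to an $X$-harmonic function whose gradient has constant positive length.
\end{lemma}

\begin{proof}
Choose $x_i$ with $|\nabla h|(x_i)\to\sup|\nabla h|$, and choose $\gamma_i$ so that $\gamma_i^{-1}x_i$ stays in a compact set. A subsequence of $h\circ\gamma_i-h(x_i)$ converges smoothly on compact sets. The gradient of the limit attains its supremum, so Lemma \ref{Lem:Max} applies.
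\end{proof}

The next argument is the familiar one relating the Liouville property to amenability; compare \cite{LS}.

\begin{lemma}\label{Lem:Amenable}
The group $\widehat\Gamma$ is amenable.
\end{lemma}

\begin{proof}
A bounded $X$-harmonic function on $\widehat M$ is Lipschitz. It must be constant, since otherwise the limit in Lemma \ref{Lem:Limit} would be bounded and would grow linearly along its gradient lines.

Take a smooth compactly supported $\chi\geq0$ with $\sum_\gamma\chi\circ\gamma^{-1}=1$. For $b\in\ell^\infty(\widehat\Gamma)$ put $F=\sum_\gamma b(\gamma)\,\chi\circ\gamma^{-1}$ and $v_\lambda=\lambda(\lambda-\Delta_X)^{-1}F$. The $v_\lambda$ are uniformly bounded, and $\Delta_Xv_\lambda\to0$ uniformly as $\lambda\to0$. Along a fixed free ultrafilter on the sequence $\lambda=1/j$, they converge locally uniformly to a bounded $X$-harmonic function, that is, to a constant. Assigning this constant to $b$ defines an invariant mean.
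\end{proof}

The limit in Lemma \ref{Lem:Limit} need not have any symmetry. We obtain symmetry by averaging.

\begin{lemma}\label{Lem:Invariant}
Suppose that $\widehat M$ has a nonconstant Lipschitz $X$-harmonic function. Then there is a nonzero, finite dimensional, $\widehat\Gamma$-invariant vector space of differentials of $X$-harmonic functions, each of constant length.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of forms $dh$ with $\Delta_Xh=0$ and $|dh|\equiv1$. It is nonempty by Lemma \ref{Lem:Limit}, and it is compact in the topology of smooth convergence on compact sets. By Lemma \ref{Lem:Amenable} it carries a $\widehat\Gamma$-invariant probability measure $\mu$. For $v\in L^2(\mu)$, put
\[ \omega_v=\int_{\mathcal S}v(\omega)\,\omega\,d\mu(\omega). \]
This is the differential of an $X$-harmonic function, and $v\mapsto\omega_v$ is equivariant for the unitary action of $\widehat\Gamma$ on $L^2(\mu)$.

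Define $T_x:L^2(\mu)\to T_x^*\widehat M$ by $T_xv=\omega_v(x)$. Its Hilbert-Schmidt norm is $1$. Its operator norm is a continuous $\widehat\Gamma$-invariant function of $x$, and so has a maximum $\Lambda>0$, attained at some $x_0$. Thus $|\omega_v|\leq\Lambda\|v\|$ everywhere. By Lemma \ref{Lem:Max}, equality at one point implies equality at all points. Consequently
\[ \{v:\ |\omega_v|\equiv\Lambda\|v\|\}=\ker\big(T_{x_0}^*T_{x_0}-\Lambda^2\big). \]
The left side is $\widehat\Gamma$-invariant. The right side is a nonzero finite dimensional vector space. Its image under $v\mapsto\omega_v$ has the required properties.
\end{proof}

\section{Existence of harmonic functions}

No curvature assumption is made in this section.

\begin{theorem}\label{Thm:Existence}
Let $(L,g)$ be a complete non-compact Riemannian manifold with a smooth vector field $X$. Let $G$ be a closed unimodular group of isometries which preserves $X$, with $L/G$ compact. If every Lipschitz $X$-harmonic function on $L$ is constant, then $L$ has exactly two ends.
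\end{theorem}

We assume these hypotheses throughout the section. The letters $c,C,\varepsilon$ denote positive constants depending only on $(L,g,X,G)$ and on the auxiliary choices made below. Write $A^r$ for the open $r$-neighborhood of a set $A$, and $|\cdot|$ for Haar measure on $G$. Fix $o\in L$ and $r_0$ with $(Go)^{r_0}=L$. By left invariance,
\begin{equation}\label{eq:Haar1}
c\leq\big|\{\sigma\in G:\ d(\sigma o,x)<r_0+1\}\big|\leq C\qquad\text{for all }x\in L.
\end{equation}
Fubini's theorem then gives, for Borel sets $A\subset L$,
\begin{equation}\label{eq:Haar2}
\big|\{\sigma:\sigma o\in A\}\big|\leq C\,\vol(A^1),\qquad \vol(A)\leq C\,\big|\{\sigma:\sigma o\in A^{r_0+1}\}\big| .
\end{equation}

\begin{lemma}\label{Lem:Decay}
If $h$ is $X$-harmonic on $B(x,R)$, with $R\geq1$, then
\[ |\nabla h|(x)\leq Ce^{-\varepsilon R}\min\Big\{\sup_{B(x,R)}|\nabla h|,\ \sup_{B(x,R)}|h|\Big\}. \]
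\end{lemma}

\begin{proof}
There is an $R_0$ such that $|\nabla h|(x)\leq\frac12\sup_{B(x,R_0)}|\nabla h|$ for every $x$ and every $X$-harmonic function $h$ on $B(x,R_0)$. Otherwise we find such functions $h_i$ on $B(x_i,i)$ with $|\nabla h_i|\leq1$ and $|\nabla h_i|(x_i)>\frac12$. After translating by $G$ and subtracting constants, they subconverge to a nonconstant Lipschitz $X$-harmonic function on $L$, which is excluded. Iterating gives the first bound. The second follows from the first and the interior gradient estimate.
\end{proof}

The next lemma is the main step. Lemma \ref{Lem:Decay} forces the diffusions started at two points to pass through a common place, with polynomially large probability, while each has explored only a polynomial volume. This limits the number of possible starting points.

\begin{lemma}\label{Lem:Growth}
$L$ has polynomial volume growth.
\end{lemma}

\begin{proof}
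Let $Z_t$ be the diffusion generated by $\Delta_X$. It does not explode, and it almost surely leaves every bounded set. Fix $R\geq2$, and let $\rho=\varepsilon^{-1}\log(2CR)$, with the constants of Lemma \ref{Lem:Decay}. We may assume that $\rho\geq1$. Put $r=r_0+2$.

Let $\gamma\in G$ satisfy $d(o,\gamma o)\leq R$, and let $D$ be the $\rho$-neighborhood of a minimal geodesic from $o$ to $\gamma o$. Volume in $L$ grows at most exponentially. Hence there is a $\kappa$, independent of $R$ and $\gamma$, such that $\vol(D^{r+1})\leq R^\kappa$ and $\partial D$ is a disjoint union of at most $R^\kappa$ Borel sets $A_i$ of diameter at most $1$.

Let $\nu_x$ be the law of the exit point from $D$ for the diffusion started at $x$. For a Borel set $A$, the function $x\mapsto\nu_x(A)$ is $X$-harmonic on $D$ with values in $[0,1]$. Integrating Lemma \ref{Lem:Decay} along the geodesic gives $|\nu_o(A)-\nu_{\gamma o}(A)|\leq\frac12$. Therefore
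\[ \sum_i\min\{\nu_o(A_i),\nu_{\gamma o}(A_i)\}\geq\tfrac12, \]
and for some $i$ we have
\begin{equation}\label{eq:common}
\nu_o(A_i)\geq\tfrac12R^{-\kappa},\qquad \nu_{\gamma o}(A_i)\geq\tfrac12R^{-\kappa}.
\end{equation}

For $\sigma\in G$, let $p(\sigma)$ be the probability that, for the diffusion started at $o$, there is a time $t$ with
\[ d(Z_t,\sigma o)<r\qquad\text{and}\qquad\vol\big((Z_{[0,t]})^{r+1}\big)\leq R^\kappa . \]
The function $p$ depends on $R$ but not on $\gamma$. The sets $(Z_{[0,t]})^{r+1}$ increase with $t$. So by \eqref{eq:Haar2}, for each path the set of such $\sigma$ has measure at most $CR^\kappa$. Hence
\begin{equation}\label{eq:mass}
\int_Gp(\sigma)\,d\sigma\leq CR^\kappa .
\end{equation}
The probability of the same event for the diffusion started at $\gamma o$ is $p(\gamma^{-1}\sigma)$.

Fix $x\in A_i$, with $i$ as in \eqref{eq:common}. If $d(\sigma o,x)<r_0+1$, then the event occurs whenever the diffusion exits $D$ through $A_i$. Thus $p(\sigma)$ and $p(\gamma^{-1}\sigma)$ are both at least $\frac12R^{-\kappa}$. By \eqref{eq:Haar1},
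\[ \int_Gp(\sigma)\,p(\gamma^{-1}\sigma)\,d\sigma\geq cR^{-2\kappa}. \]
Now integrate over $\gamma$. Since $G$ is unimodular, $\int_Gp(\gamma^{-1}\sigma)\,d\gamma=\int_Gp$. With \eqref{eq:mass} this gives
\[ cR^{-2\kappa}\,\big|\{\gamma:\ d(o,\gamma o)\leq R\}\big|\leq\Big(\int_Gp\Big)^2\leq CR^{2\kappa}. \]
By \eqref{eq:Haar2}, $\vol\,B(o,R)\leq CR^{4\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Existence}]
A manifold with a cocompact group of isometries and at least three ends has exponential volume growth. Indeed, translates of a compact set that separates three ends branch like a regular tree; compare \cite{Hopf}. By Lemma \ref{Lem:Growth}, it therefore suffices to derive a contradiction from the assumption that $L$ has one end.

Let $F\geq0$ be smooth, compactly supported and positive on $B(o,r_0)$. We first find a Lipschitz function $u$ with $\Delta_Xu=-F$. Let $u_\lambda$ be the bounded solution of $(\lambda-\Delta_X)u_\lambda=F$. Then $0\leq\lambda u_\lambda\leq\sup F$, so $\Delta_Xu_\lambda$ is bounded independently of $\lambda$.

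The numbers $\Lambda_\lambda=\sup|\nabla u_\lambda|$ are finite, and they stay bounded as $\lambda\to0$. If not, translate $u_\lambda/\Lambda_\lambda$ by $G$ so that a point where the gradient has length at least $\frac12$ lies in a fixed compact set, and subtract a constant. By $W^{2,p}$ estimates a subsequence converges in $C^1_{\rm loc}$ to a nonconstant Lipschitz $X$-harmonic function, which is excluded.

So along a sequence $\lambda\to0$, the functions $u_\lambda-u_\lambda(o)$ converge locally uniformly to a Lipschitz function $u$, and $\lambda u_\lambda$ converges locally uniformly to a constant $b\geq0$. We have $\Delta_Xu=b-F$. For any $j$, choose $\sigma_1,\dots,\sigma_j\in G$ which move the support of $F$ to disjoint sets. Then $\sum_i\lambda u_\lambda\circ\sigma_i^{-1}\leq\sup F$, so $jb\leq\sup F$. Hence $b=0$.

Next we show that $u$ converges exponentially at infinity. By Lemma \ref{Lem:Decay}, $|\nabla u|(x)\leq Ce^{-\varepsilon d(o,x)}$. Let $\mathcal N$ be a maximal $1$-separated subset of $L$. Any path stays near a chain of distinct points of $\mathcal N$, with the same approximate endpoints, in which consecutive points have distance at most $3$. So the oscillation of $u$ on a component of $L\setminus\overline B(o,s)$ is at most
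\[ C\sum_{z\in\mathcal N,\ d(o,z)\geq s-1}e^{-\varepsilon d(o,z)}\leq Ce^{-\varepsilon s/2}, \]
by Lemma \ref{Lem:Growth}.

By cocompactness, there is an $r_1$ such that every point $x$ lies within distance $r_1$ of a point $\ell(0)$ on a line $\ell$. If both halves of $\ell$ meet $\overline B(o,s)$, then $d(o,x)\leq2s+r_1$. So for large $s$, every $x$ with $d(o,x)\geq3s$ lies in the unique unbounded component of $L\setminus\overline B(o,s)$. After subtracting a constant from $u$, we conclude that $|u(x)|\leq Ce^{-\varepsilon d(o,x)/6}$. By elliptic estimates its derivatives also decay exponentially.

Using Lemma \ref{Lem:Growth} once more, the integral
\[ U(x)=\int_Gu(\sigma^{-1}x)\,d\sigma \]
converges together with its derivatives. The function $U$ is $G$-invariant, so it attains its minimum. But $\Delta_XU(x)=-\int_GF(\sigma^{-1}x)\,d\sigma<0$ for every $x$. This is a contradiction.
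\end{proof}

\section{Structure theorem and applications}

Let $(M,g,X)$ be closed and $CD(0,1)$, with universal cover $\widetilde M$ and deck group $\Gamma$. Let $P$ be the space of parallel vector fields on $\widetilde M$ which are everywhere orthogonal to $X$, and let $k=\dim P$. By de Rham's theorem $\widetilde M=\R^k\times L$, with the first factor tangent to $P$. The elements of $\Gamma$ are products of isometries of the two factors.

A unit field $e\in P$ is the gradient of an $X$-harmonic function, so $\Ric_X^1(e,\cdot)=0$ by \eqref{eq:rigid}. Since $e$ is parallel and orthogonal to $X$, this says that $\nabla_eX=0$. Thus $X$ is a vector field on $L$.

We treat separately the cases in which $L$ does or does not have a nonconstant Lipschitz $X$-harmonic function.

\begin{lemma}\label{Lem:CaseOne}
If every Lipschitz $X$-harmonic function on $L$ is constant, then $L$ is compact or has two ends, and $\Gamma$ is virtually abelian of rank $k$ or $k+1$, respectively.
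\end{lemma}

\begin{proof}
Let $G$ be the group of isometries of $L$ preserving $X$. Then $\Gamma$ is a cocompact lattice in $\mathrm{Isom}(\R^k)\times G$. So this product is unimodular, and hence so is $G$. By Theorem \ref{Thm:Existence}, $L$ is compact or has two ends.

If $L$ is compact, $\Gamma$ acts properly and cocompactly on $\R^k$. If $L$ has two ends, let $G_+$ be the subgroup of index at most two fixing both. Let $E$ be a neighborhood of exactly one end, with compact smooth boundary. The formula
\[ \tau(\sigma)=\vol(\sigma E\setminus E)-\vol(E\setminus\sigma E) \]
defines a continuous homomorphism $G_+\to\R$. It is proper, because both ends have infinite volume. Hence a subgroup of index at most two in $\Gamma$ acts properly and cocompactly by isometries on $\R^k\times\R$.

In both cases the action has finite kernel. A finitely generated finite-by-abelian group is virtually abelian, so Bieberbach's theorem finishes the proof.
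\end{proof}

For the other case we use the theorem of Ferrand \cite{Ferrand} and Schoen \cite{Schoen}: if a connected Riemannian manifold of dimension $d\geq2$ is not conformally diffeomorphic to $S^d$ or $\R^d$, then its conformal group preserves some metric in the conformal class. We need it only for simply connected manifolds, where for $d=2$ it is the uniformization theorem.

\begin{lemma}\label{Lem:Central}
Let $n\geq3$, and let $h$ be an $X$-harmonic function on $\widetilde M$ with $|\nabla h|=1$ and $\gamma^*dh=\pm dh$ for all $\gamma\in\Gamma$. Then either $\Gamma$ is virtually abelian, or there is a $\gamma\in\Gamma$ with finite conjugacy class and $h\circ\gamma\neq h$.
\end{lemma}

\begin{proof}
Let $\Gamma_0$ be the subgroup of index at most two preserving $dh$. By Lemma \ref{Lem:Max}, $\widetilde M=\R\times\Sigma$ with $g=dr^2+e^{2\phi}g_\Sigma$ and $r=h$. Each $\gamma\in\Gamma_0$ commutes with the flow $\Theta_t$ of $\partial_r$. So it has the form
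\[ \gamma(r,x)=\big(r+\tau(\gamma),\bar\gamma x\big), \]
where $\tau$ is a homomorphism and $\bar\gamma$ is conformal. If $\Sigma$ is compact, then $\Gamma$ has two ends and is virtually cyclic.

Suppose that $\Sigma$ is conformally $\R^{n-1}$, so that every $\bar\gamma$ is a similarity. If they are all isometries, Bieberbach's theorem applies. Otherwise some $\bar\gamma$ is a strict contraction, with a fixed point that we call $0$. For any commutator $\sigma$ in $\Gamma_0$ we have $\tau(\sigma)=0$, and
\[ \gamma^j\sigma\gamma^{-j}(0,0)=\big(0,\bar\gamma^j\bar\sigma(0)\big)\longrightarrow(0,0). \]
Orbits are discrete, so $\bar\sigma(0)=0$. Since the action is free, $\sigma=1$. Thus $\Gamma_0$ is abelian.

In all remaining cases we can choose $g_\Sigma$ invariant under every $\bar\gamma$. Then $\phi$ is $\Gamma_0$-invariant, hence bounded, and the maps $\Theta_t$ are uniformly Lipschitz. They descend to the closed manifold $M_0=\widetilde M/\Gamma_0$. Let $\delta<1$ be less than its injectivity radius. By the Arzel\`a-Ascoli theorem there is a $t\geq1$ such that $\Theta_t$ moves every point of $M_0$ by less than $\delta$.

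For each $x\in\widetilde M$ there is then a unique $\gamma\in\Gamma_0$ with $d(\Theta_tx,\gamma x)<\delta$. It depends continuously on $x$, so it is constant. As $\Theta_t$ commutes with $\Gamma_0$, uniqueness shows that $\gamma$ is central in $\Gamma_0$. Finally $\tau(\gamma)\geq t-\delta>0$.
\end{proof}

We also need an observation about a finite cover $M'$ of $M$. On $M'$ the operator $\Delta_X$ has index zero. By the maximum principle, its kernel consists of the constants, and no nonzero constant lies in its image. So every class in $H^1(M';\R)$ has a unique closed representative $\alpha$ for which
\[ \mathrm{div}\,\alpha^\sharp-\alpha(X)=\beta([\alpha]) \]
is constant. The function $\beta$ is linear, and it is invariant under isometries preserving $X$. If $\beta([\alpha])=0$, then $\alpha$ lifts to the differential of an $X$-harmonic function on $\widetilde M$. This differential has constant length by Lemma \ref{Lem:Max}.

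\begin{lemma}\label{Lem:CaseTwo}
If $L$ has a nonconstant Lipschitz $X$-harmonic function, then $k=0$, $\widetilde M$ is a twisted product over $\R$, and $\Gamma$ is virtually abelian of rank one or two.
\end{lemma}

\begin{proof}
Regard the function as a function on $\widetilde M$. Lemma \ref{Lem:Limit} gives an $X$-harmonic $h$ with $|\nabla h|=1$, which still depends only on the $L$ variable. So $\widetilde M$ is a twisted product. If $k\geq1$, apply Lemma \ref{Lem:Two} to $h$ and a coordinate function of $\R^k$. It gives $\nabla h\in P$, which is impossible. Hence $k=0$.

We claim that $\Gamma$ is virtually abelian. For $n=2$ this follows from Lemma \ref{Lem:Amenable} and the classification of surfaces. Let $n\geq3$, and let $Z$ be the normal subgroup of elements of $\Gamma$ with finite conjugacy class.

Suppose first that $\Gamma/Z$ is not virtually cyclic. Then $\widehat M=\widetilde M/Z$ is non-compact and does not have two ends \cite{Hopf}. By Theorem \ref{Thm:Existence}, applied to the discrete group $\Gamma/Z$, it has a nonconstant Lipschitz $X$-harmonic function. The space given by Lemma \ref{Lem:Invariant} is one dimensional, by Lemma \ref{Lem:Two} and the fact that $k=0$. So we obtain a function as in Lemma \ref{Lem:Central} which is also $Z$-invariant. The second alternative of that lemma is then impossible, and $\Gamma$ is virtually abelian.

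Suppose instead that $\Gamma/Z$ is virtually cyclic. Then it is finitely presented, so $Z$ is the normal closure of finitely many elements. Each of these has finitely many conjugates. Hence $Z$ is finitely generated, and its centralizer $\Gamma_1$ has finite index in $\Gamma$. The subgroup $\Gamma_1\cap Z$ is central in $\Gamma_1$, with virtually cyclic quotient. The preimage of a cyclic subgroup of finite index is abelian. This proves the claim.

The rank is positive because $\widetilde M$ is non-compact. If it were at least three, some finite cover would have $b_1\geq3$, and so $\dim\ker\beta\geq2$. Lemma \ref{Lem:Two} would then give $k\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Structure}]
Lemmas \ref{Lem:CaseOne} and \ref{Lem:CaseTwo} give the two alternatives. Suppose that $\Ric_X^N\geq0$ with $N<1$, and that we are in the case of Lemma \ref{Lem:CaseTwo}. For the function $h$ found there, \eqref{eq:rigid} gives
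\[ 0\leq\Ric_X^N(\nabla h,\nabla h)=\Big(\frac1{n-N}-\frac1{n-1}\Big)g(X,\nabla h)^2 . \]
So $g(X,\nabla h)=0$ and $\nabla h\in P$. This contradicts $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Group}]
A finitely generated virtually abelian group is an extension of a crystallographic group by a finite normal subgroup. Every such group is the fundamental group of a closed manifold of non-negative sectional curvature, by Wilking \cite[Theorem 2.1]{Wilking}. This proves (1).

In both cases of Theorem \ref{Thm:Structure} the rank of $\Gamma$ is at most $n$, so $b_1(M)\leq n$. If $b_1(M)=n\geq3$, we are in the first case with $k\geq n-1$. Then $M$ is flat, and a closed flat manifold with $b_1=n$ is a torus. This proves (2).

If $\Ric_X^1>0$ at a point, then by \eqref{eq:rigid} there is no $X$-harmonic function on $\widetilde M$ with $|\nabla h|\equiv1$. So $k=0$ and Lemma \ref{Lem:CaseOne} applies, showing that $\Gamma$ is finite or virtually $\Z$. In the latter case it maps with finite kernel onto $\Z$ or onto the infinite dihedral group. If the quotient is dihedral, $M$ has a double cover $M'$ whose deck involution acts by $-1$ on $H^1(M';\R)\cong\R$. Since $\beta$ is invariant, it vanishes. This produces an $X$-harmonic function with $|\nabla h|\equiv1$, a contradiction.
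\end{proof}

\begin{thebibliography}{KWW}

\bibitem[AX]{AX} G. Antonelli and K. Xu, \emph{Connected sum of manifolds with spectral Ricci non-negativity}, preprint, 2025.

\bibitem[CG]{CG} J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971), 119--128.

\bibitem[FLZ]{FLZ} F. Fang, X.-D. Li and Z. Zhang, \emph{Two generalizations of Cheeger-Gromoll splitting theorem via Bakry-Emery Ricci curvature}, Ann. Inst. Fourier 59 (2009), 563--573.

\bibitem[Fer]{Ferrand} J. Ferrand, \emph{The action of conformal transformations on a Riemannian manifold}, Math. Ann. 304 (1996), 277--291.

\bibitem[HKK]{HKK} J. Harer, A. Kas and R. Kirby, \emph{Handlebody decompositions of complex surfaces}, Mem. Amer. Math. Soc. 62 (1986), no. 350.

\bibitem[Hop]{Hopf} H. Hopf, \emph{Enden offener R\"aume und unendliche diskontinuierliche Gruppen}, Comment. Math. Helv. 16 (1944), 81--100.

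\bibitem[KWW]{KWW} M. Khuri, E. Woolgar and W. Wylie, \emph{New restrictions on the topology of extreme black holes}, Lett. Math. Phys. 109 (2019), 661--673.

\bibitem[Kle]{Kleiner} B. Kleiner, \emph{A new proof of Gromov's theorem on groups of polynomial growth}, J. Amer. Math. Soc. 23 (2010), 815--829.

\bibitem[KM]{KM} A. V. Kolesnikov and E. Milman, \emph{Brascamp-Lieb-type inequalities on weighted Riemannian manifolds with boundary}, J. Geom. Anal. 27 (2017), 1680--1702.

\bibitem[LM]{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Embedding and surrounding with positive mean curvature}, Invent. Math. 77 (1984), 399--419.

\bibitem[Li]{Li} W.-Q. Li, \emph{Positive Bakry-\'Emery Ricci curvature on homotopy spheres}, arXiv:2608.24394.

\bibitem[Lic]{Lic} A. Lichnerowicz, \emph{Vari\'et\'es riemanniennes \`a tenseur C non n\'egatif}, C. R. Acad. Sci. Paris S\'er. A-B 271 (1970), A650--A653.

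\bibitem[LS]{LS} T. Lyons and D. Sullivan, \emph{Function theory, random paths and covering spaces}, J. Differential Geom. 19 (1984), 299--323.

\bibitem[Mil]{Milnor} J. Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math. 21 (1976), 293--329.

\bibitem[Oht]{Ohta} S. Ohta, \emph{$(K,N)$-convexity and the curvature-dimension condition for negative $N$}, J. Geom. Anal. 26 (2016), 2067--2096.

\bibitem[RT]{RT} P. Reiser and F. Tripaldi, \emph{Surgery and positive Bakry-\'Emery Ricci curvature}, arXiv:2410.18859.

\bibitem[Sch]{Schoen} R. Schoen, \emph{On the conformal and CR automorphism groups}, Geom. Funct. Anal. 5 (1995), 464--481.

\bibitem[ST]{ST} Y. Shalom and T. Tao, \emph{A finitary version of Gromov's polynomial growth theorem}, Geom. Funct. Anal. 20 (2010), 1502--1547.

\bibitem[Wal]{Wall} C. T. C. Wall, \emph{Geometrical connectivity I}, J. London Math. Soc. (2) 3 (1971), 597--604.

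\bibitem[WW]{WW} G. Wei and W. Wylie, \emph{Comparison geometry for the Bakry-Emery Ricci tensor}, J. Differential Geom. 83 (2009), 377--405.

\bibitem[Wil]{Wilking} B. Wilking, \emph{On fundamental groups of manifolds of nonnegative curvature}, Differential Geom. Appl. 13 (2000), 129--165.

\bibitem[Wyl]{Wylie} W. Wylie, \emph{A warped product version of the Cheeger-Gromoll splitting theorem}, Trans. Amer. Math. Soc. 369 (2017), 6661--6681.

\bibitem[WY]{WY} W. Wylie and D. Yeroshkin, \emph{On the geometry of Riemannian manifolds with density}, arXiv:1602.08000.

\bibitem[Yua]{Yuan} R. Yuan, \emph{The partial uniform ellipticity and prescribed problems on the conformal classes of complete metrics}, preprint, 2022.

\end{thebibliography}

\end{document}
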